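# Log-concavity of cluster monomials of type A: real roots, acyclic seeds, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun proved that the coordinate slices of a cluster monomial of type $A_n$ are log-concave and unimodal when the initial quiver is linearly oriented. We show that these slices are real-rooted. In even rank we extend log-concavity to every orientation of $A_n$, every product of cluster variables, and every lattice direction. We then disprove the log-concavity conjecture of Chen–Huang–Sun and the unimodality and seed-independence conjectures of Chen. They hold for $n=4$, but fail for every odd $n\ge5$ and every even $n\ge10$.

## 1. Introduction

### Setting

Label the vertices of a convex polygon $0,1,\dots,n+2$. The cluster variables $p_{ab}$ of type $A_n$ correspond to its diagonals and satisfy the Ptolemy relations
$$p_{ac}p_{bd}=p_{ab}p_{cd}+p_{ad}p_{bc}\qquad(a,b,c,d\text{ in cyclic order}).$$
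Sides of the polygon have the value $1$, unless we say that they are kept as frozen variables. A *cluster monomial* is a product of variables of pairwise noncrossing diagonals, with repetitions allowed.

Fix an initial triangulation $T$ and put $x_e=p_e$ for $e\in T$. We call $T$ *acyclic* if no triangle of $T$ is bounded by three diagonals. The quivers of acyclic triangulations are exactly the orientations of the path $A_n$. A *fan*, in which all diagonals share a vertex, gives the linear orientation.

Every product $M$ of cluster variables is a Laurent polynomial in the $x_e$. For integer vectors $\alpha$ and $v\ne0$, the sequence $([x^{\alpha+qv}]M)_{q\in\mathbb Z}$ is a *slice* of $M$. It is a *coordinate slice* if $v$ is a standard basis vector.

A finitely supported nonnegative sequence is $\mathrm{PF}_2$ if it is log-concave ($a_q^2\ge a_{q-1}a_{q+1}$) and has no internal zeros. Equivalently, it is log-concave and unimodal. Call $T$ *good* if every coordinate slice of every cluster monomial is $\mathrm{PF}_2$.

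### Previous results

Chen, Huang and Sun [CHS] proved log-concavity for single cluster variables and for cluster monomials of type $A_2$. Chen [C] proved that every triangulation is good for $n=3$. The best result I know in arbitrary rank is the theorem of Chen and Sun [CS] that fans are good.

By [CHS, Conjecture 5.5] and [C, Conjecture 5.11], every triangulation should be good. In particular, log-concavity and unimodality should not depend on the initial seed.

### New results

The first theorem strengthens the theorem of [CS] in every rank.

**Theorem A.** *Let $T$ be a fan, and let $(a_q)$ be a nonzero coordinate slice of a cluster monomial. Then $\sum_q a_qX^q$ has only real zeros.*

Newton's inequalities then give more than log-concavity: if the nonzero terms are $a_0,\dots,a_m$, the sequence $a_q/\binom mq$ is log-concave.

The second theorem removes the fan hypothesis. Say that a diagonal *cuts a corner* of a triangle if it crosses both sides meeting at that corner. A product $M$ of cluster variables, whose diagonals may cross, is *$T$-admissible* if every triangle of $T$ has a corner that no factor of $M$ cuts. If $T$ is acyclic, every product is $T$-admissible.

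**Theorem B.** *Let $M$ be $T$-admissible, and let $\sum_k c(k)y^k$ be the product of the $F$-polynomials of its factors.*

1. *The support of $c$ consists of all lattice points of its convex hull.*
2. *If $k+k'=l+l'$, and $l-l'$ is zero or a standard basis vector, then $c(k)c(k')\le c(l)c(l')$.*
3. *Suppose that $n$ is even, or that at least one side of the polygon is kept as a frozen variable. Then every slice of $M$, in every lattice direction, is $\mathrm{PF}_2$.*

*In particular, in even rank all $2^{n-1}$ orientations of $A_n$ are good.*

For cluster monomials, the saturation statement (1) is known [F, LP]. The new content is (2) and (3).

**Theorem C.** *For $n=4$, every triangulation is good.*

The last theorem shows that neither the parity hypothesis nor admissibility can be dropped from Theorem B(3). A *dip* in a sequence is an index $q$ with $a_{q-1}>a_q<a_{q+1}$. A dip violates both log-concavity and unimodality.

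**Theorem D.**

1. *Let $n=5$ and take the acyclic triangulation $T_5=\{02,03,04,47,57\}$. The cluster monomial $p_{16}p_{25}^{14}$ has the coordinate slice*
$$5005\cdot(189,\,27,\,4),$$
*which is not log-concave. For infinitely many $N$, the cluster monomial $p_{16}^2p_{25}^N$ has a coordinate slice with a dip.*
2. *For $n=10$, there are a triangulation and a cluster monomial with the coordinate slice $(125,94,125)$.*
3. *Coordinate slices of cluster monomials with a dip exist for every odd $n\ge5$ and every even $n\ge10$. For odd $n$, the proportion of good orientations of $A_n$ is at most $(3/4)^{\lfloor (n-1)/4\rfloor}$.*

A cluster monomial is a single monomial in its own cluster, so Theorem D also disproves seed independence. By [CHS], [C] and Theorem C, the smallest rank with a counterexample is $5$. The only ranks left undecided are $n=6$ and $n=8$, where the non-acyclic triangulations remain open.

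We will use the following consequence of the Ptolemy relation. If $v,w_0,\dots,w_r$ are in cyclic order, then induction on $r$ gives
$$\frac{p_{w_0w_r}}{p_{vw_0}\,p_{vw_r}}=\sum_{i=1}^r\frac{p_{w_{i-1}w_i}}{p_{vw_{i-1}}\,p_{vw_i}}.\tag{1}$$

## 2. Fans: proof of Theorem A

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use two classical facts.

- Differentiating a stable polynomial, identifying two of its variables, or giving one variable a real value produces a stable polynomial or zero [W, Lemma 2.4].
- If $\sum a_tX^t$ and $\sum b_tX^t$ have nonnegative coefficients and only real zeros, then $\sum a_tb_tX^t$ is zero or has only real zeros (Maló's theorem [M]). Shifting exponents extends this to Laurent polynomials.

### The coefficient formula

We first recall the laminar formula of [CS], in a form that treats one factor at a time. Put $x_i=p_{0,i+1}$, so that $x_0=x_{n+1}=1$. By (1),
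$$p_{ab}=x_{a-1}x_{b-1}\sum_{i=a}^{b-1}(x_{i-1}x_i)^{-1}\qquad(1\le a<b\le n+2).$$
Up to a monomial factor, a cluster monomial is therefore obtained from
$$P(z)=\prod_{r=1}^d\ \sum_{i\in I_r}z_i$$
by the substitution $z^k\mapsto\prod_{i=1}^n x_i^{-k_i-k_{i+1}}$. The diagonals do not cross, so any two of the intervals $I_r\subseteq[1,n+1]$ are nested or disjoint. Order the intervals by nondecreasing size, and put
$$\ell_r(k)=\sum_{i\in I_r}k_i-\#\{r'<r: I_{r'}\subseteq I_r\}.$$

Given $k\in\mathbb Z_{\ge0}^{n+1}$, take $k_i$ distinguishable tokens of type $i$. Let $w_r(k)$ count the ways to give distinct tokens to $I_1,\dots,I_r$, each interval receiving one token whose type it contains. After any such assignment to $I_1,\dots,I_{r-1}$, exactly $\ell_r(k)$ tokens are available for $I_r$. Hence $w_0=1$ and
$$w_r=\ell_r\,w_{r-1},\qquad \ell_r(k)\ge0\ \text{ whenever }w_{r-1}(k)>0.\tag{2}$$
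Put $\omega(k)=1/\prod_i k_i!$ if $k\ge0$ and $\sum k_i=d$, and put $\omega(k)=0$ otherwise. Forgetting the labels of the tokens gives $[z^k]P=\omega(k)w_d(k)$.

### A stable polynomial attached to a slice

Fix a nonzero slice in direction $j$. This fixes $k_i+k_{i+1}$ for all $i\ne j$. In terms of $t=k_j$ and $u=k_{j+1}$, we get
$$k_i=\text{const}+(-1)^{j-i}t\quad(i\le j),\qquad k_i=\text{const}+(-1)^{i-j-1}u\quad(i>j).\tag{3}$$
Up to shift and reversal, the generating polynomial of the slice is $\sum_{t,u}\omega\,w_d\,X^{t+u}$.

Consider the blocks $[1,j]$ and $[j+1,n+1]$. On a block of even length, $\sum k_i$ is constant. On a block of odd length, it is a constant plus that block's parameter $t$ or $u$.

If both lengths are odd, the condition $\sum k_i=d$ fixes $t+u$. The slice then has one term, and we are done.

Otherwise $\omega=f_tg_u$, with one factor for each block. We claim that $f(X)=\sum f_tX^t$ and $g(Y)=\sum g_uY^u$ have only real zeros. A block of odd length gives a monomial, because the degree condition fixes its parameter. In a block of even length, pair consecutive coordinates. The factor of that block becomes a termwise product of sequences of the form
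$$t\longmapsto\frac1{(a+t)!\,(a'-t)!}.$$
Such a sequence has generating function $X^{-a}(1+X)^{a+a'}/(a+a')!$, so Maló's theorem proves the claim.

Let $m=\deg f+\deg g$, and define
$$H_r(X,Y,Z)=\sum_{t,u}\omega\,w_r\;X^tY^uZ^{m-t-u}.$$
Each $H_r$ is nonzero, since the slice is nonzero. Up to a constant, $H_0$ is a product of forms $X+\lambda Z$ and $Y+\lambda Z$ with $\lambda\ge0$. So $H_0$ is stable.

Suppose $H_{r-1}$ is stable. Since $I_r$ is an interval, (3) shows that $\ell_r$ is an integer constant plus one of $0,\pm t,\pm u,t+u$. If $\ell_r$ is constant, then $H_r$ is a multiple of $H_{r-1}$. Otherwise $\ell_r=\pm(\deg_\xi-\nu)$, where $\nu\in\mathbb Z$ and $\deg_\xi$ is the exponent of one variable $\xi\in\{X,Y,Z\}$. By (2), $\ell_r\ge0$ on every monomial of $H_{r-1}$.

- If $\ell_r=\deg_\xi-\nu$, then $\xi^{-\nu}H_{r-1}$ is a stable polynomial, and $H_r=\xi^{\nu+1}\partial_\xi(\xi^{-\nu}H_{r-1})$.
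- If $\ell_r=\nu-\deg_\xi$, write $H^*=\xi^\nu H|_{\xi\to-1/\xi}$. The map $\xi\mapsto-1/\xi$ is a bijection of the upper half-plane. So $H_{r-1}^*$ is a stable polynomial, and $H_r^*=\xi\,\partial_\xi H_{r-1}^*$.

In both cases $H_r$ is stable. Hence $H_d(X,X,1)$ is a nonzero real stable polynomial in one variable, so it has only real zeros. It is the generating polynomial of the slice. ∎

## 3. Acyclic seeds: proof of Theorem B

We express $c(k)$ as the number of $0/1$ flows in a network and then apply an inequality for flows.

### An inequality for flows

Let $(V,E)$ be a finite directed multigraph. For an arc $a=(u\to v)$, put $\partial a=\delta_v-\delta_u\in\mathbb Z^V$. Extend $\partial$ linearly to $\mathbb R^E$, identify subsets of $E$ with their indicator vectors, and define
$$\phi(b)=\#\{S\subseteq E:\partial S=b\}.$$

**Lemma 1.**

1. *For $b\in\mathbb Z^V$, we have $\phi(b)>0$ if and only if $b\in\partial([0,1]^E)$.*
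2. *Let $b,b',m,m'\in\mathbb Z^V$ satisfy $b+b'=m+m'$ and $m-m'=\delta_v-\delta_u$, where $u=v$ is allowed. Then $\phi(b)\phi(b')\le\phi(m)\phi(m')$.*

The induction below is due to Csikvári and Imolay [CI, §5]. They used it to show that, in an Eulerian graph, the balanced in-degree sequence is attained by the largest number of orientations. See also [LM] for log-concavity in the setting of totally unimodular polytopes. No novelty is claimed for this lemma.

*Proof.* Part (1) follows from the total unimodularity of the incidence matrix.

For (2), given $D\subseteq E$, let $N_D(\beta)$ be the number of $s\in\{\pm1\}^D$ with $\sum_{a\in D}s_a\,\partial a=\beta$. Grouping pairs $(S,S')$ by $I=S\cap S'$ and $D=S\triangle S'$ gives
$$\phi(b)\phi(b')=\sum_{\substack{I\cap D=\varnothing\\ 2\partial I+\partial D=b+b'}}N_D(b-b').$$
The corresponding sum for $\phi(m)\phi(m')$ has the same index set. Put $\beta=b-b'$ and $\rho=m-m'$, so that $\beta\equiv\rho\pmod2$. It suffices to prove $N_D(\beta)\le N_D(\rho)$ for all $D$, which we do by induction on $|D|$.

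We may assume $N_D(\beta)\ge1$. Then $\partial D\equiv\rho\pmod 2$. So the vertices of odd degree in $D$ are exactly $u$ and $v$, or there are none if $u=v$. As an undirected graph, $D$ therefore decomposes into cycles and a possibly empty path from $u$ to $v$. Orienting these shows that $N_D(\rho)\ge1$.

Now group pairs of sign vectors with sum $\beta$ by the set $A$ on which they differ. This gives
$$N_D(\beta)^2-N_D(\beta)=\sum_{\varnothing\ne A\subseteq D}N_A(0)\,N_{D\setminus A}(\beta).$$
The same identity holds for $\rho$. By induction,
$$N_D(\beta)^2-N_D(\beta)\le N_D(\rho)^2-N_D(\rho).$$
Since $x^2-x$ is strictly increasing on $[1,\infty)$, the claim follows. ∎

### The network

We recall the standard expansion formula ([FZ, Corollary 6.3], [MSW, §5]). Let a diagonal $\gamma$ cross $e_1,\dots,e_r\in T$ in this order. Consecutive $e_i$ are joined by an arrow of the quiver of $T$. Then
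$$F_\gamma(y)=\sum_\sigma y_{e_1}^{\sigma_1}\cdots y_{e_r}^{\sigma_r}.\tag{4}$$
The sum is over $\sigma\in\{0,1\}^r$ satisfying, for each $i<r$, one inequality $\sigma_i\le\sigma_{i+1}$ or $\sigma_i\ge\sigma_{i+1}$, determined by the direction of that arrow. For $\gamma\in T$ we have $F_\gamma=1$.

Let $\tilde B$ be the exchange matrix, with one extra row for each frozen side. Then $p_\gamma$ is a Laurent monomial times the image of $F_\gamma$ under $y^k\mapsto x^{\tilde Bk}$. So, for some integer vector $g$,
$$M=\sum_k c(k)\,x^{g+\tilde Bk}.\tag{5}$$

The dual tree of $T$ has the triangles as vertices and the diagonals of $T$ as edges. We first orient it so that every factor of $M$ follows a directed path.

By admissibility, at most two corners of each triangle are cut. We can therefore label its sides "in" and "out" so that each cut corner has one side of each kind. Work outward from a root of the tree, swapping the two labels in a triangle when necessary. In this way each diagonal becomes "out" for one adjacent triangle and "in" for the other. This is the required orientation. Its boundary map $\partial:\mathbb Z^T\to\mathbb Z^{\{\text{triangles}\}}$ is injective, because a tree has no cycles.

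To build the network, start with one vertex for each triangle and no arcs. Treat each factor $\gamma\notin T$ of $M$ separately, counting multiplicity. Let its directed path be
$$\Delta_0\xrightarrow{e_1}\Delta_1\xrightarrow{e_2}\cdots\xrightarrow{e_r}\Delta_r.$$
Add new vertices $v_1,\dots,v_{r-1}$, and put $v_0=\Delta_0$ and $v_r=\Delta_r$. Add the arcs $v_{i-1}\to v_i$ for $1\le i\le r$. For each $1\le i<r$, add one more arc:

- $\Delta_i\to v_i$, if the condition in (4) is $\sigma_i\le\sigma_{i+1}$;
- $v_i\to\Delta_i$, if the condition is $\sigma_i\ge\sigma_{i+1}$.

Consider a subset of these arcs whose boundary vanishes at $v_1,\dots,v_{r-1}$. Let $\sigma_i$ indicate whether it contains $v_{i-1}\to v_i$. Conservation at $v_i$ can hold exactly when the inequality in (4) holds, and it then determines whether the extra arc is used. So these subsets correspond bijectively to the terms of (4). The subset corresponding to $\sigma$ has boundary $\sum_i\sigma_i\,\partial e_i$.

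Combining the factors and using the injectivity of $\partial$ on the tree, we obtain
$$c(k)=\phi(\partial k),$$
where $\partial k$ is extended by zero to the new vertices. Parts (1) and (2) of Theorem B now follow from the two parts of Lemma 1.

### Passing to the Laurent expansion

Under the hypothesis of part (3), we claim that the rows of $\tilde B$ span $\mathbb Z^n$.

Suppose $n$ is even. The square exchange matrix of a fan has determinant $1$. A mutation replaces this matrix $B$ by $JBJ^{\mathsf T}$ with $J\in GL_n(\mathbb Z)$, so the determinant is $1$ for every $T$. The claim follows.

Now let $n$ be arbitrary, and suppose first that all sides are frozen. Take an *ear* of $T$, that is, a triangle with two sides on the boundary. The row of either of these sides is, up to sign, the basis vector of the ear's diagonal. Cutting off the ear and using induction proves the claim.

Next, each column of this matrix has entries $1,-1,1,-1$ around a quadrilateral and zeros elsewhere. So the rows of all sides and diagonals at any one polygon vertex sum to zero. Walking around the polygon, we express the row of every side as an integer combination of the rows of the diagonals and of one chosen side. Hence one frozen side suffices.

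Thus $\tilde B$ has an integer left inverse $L$. Suppose a slice along $\alpha+qv$ has at least two nonzero terms. By (5), the whole line lies in $g+\tilde B\mathbb R^n$, and the slice is
$$q\longmapsto c\bigl(L(\alpha-g)+q\,Lv\bigr).$$
It has no internal zeros by part (1), and it is log-concave by part (2). ∎

## 4. Rank four: proof of Theorem C

By Theorem B we may assume that $T$ is not acyclic. Up to symmetry of the heptagon, $T=\{02,24,04,05\}$, and $024$ is its only triangle bounded by three diagonals.

Let $M$ be a cluster monomial. The only diagonal cutting the corner $2$ of this triangle is $13$. If $p_{13}$ is not a factor, then $M$ is $T$-admissible and we are done. So assume it is a factor. Then no factor of $M$ ends at vertex $2$.

Give $p_{ab}$ degree $1$ if $2\in\{a,b\}$, and degree $0$ otherwise. When the sides are kept as variables, the Ptolemy relations are homogeneous, and the sides occur with nonnegative exponents in all expansions [S]. Since $M$ has degree $0$, every monomial $x^\alpha$ of $M$ satisfies
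$$\alpha_{02}+\alpha_{24}\le0.\tag{6}$$

For $e\in\{02,24\}$, flipping $e$ gives an acyclic triangulation $T_e$. The flip substitutes $x_e=P/x_e'$, where $P$ involves only the other three variables. It therefore preserves the part of an expansion that has degree zero in the flipped variable. So for $r\ge0$ and every Laurent monomial $\mathfrak m$ in the other three variables,
$$[\mathfrak m\,x_e^{-r}]_T\,M=[\mathfrak m]_{T_e}\,(Mx_e^r).\tag{7}$$
Theorem B applies to $Mx_e^r$ in $T_e$, because it allows crossing factors.

Consider a nonzero coordinate slice in direction $j$. Suppose some $e\in\{02,24\}\setminus\{j\}$ has fixed exponent $-r\le0$. Then (7) identifies the slice with a slice of $Mx_e^r$ in $T_e$, which is $\mathrm{PF}_2$.

Otherwise, (6) shows that $j\in\{02,24\}$ and that only negative exponents of $x_j$ occur in the slice. From now on expand in $T_j$. By (7), it suffices to study
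$$C_r=[x^\alpha](Mx_j^r)\qquad(r\ge0)$$
for a fixed $\alpha$. Here $x_j=x^\mu+x^\nu$, where $\mu-\nu$ is a column of the exchange matrix of $T_j$. This matrix is unimodular, so Theorem B(1) and (2) transfer to Laurent exponents through (5).

Let $h$ be the coefficient function of $Mx_j^r$. Then
$$\begin{aligned}
C_r&=h(\alpha),\\
C_{r+1}&=h(\alpha-\mu)+h(\alpha-\nu),\\
C_{r+2}&=h(\alpha-2\mu)+2h(\alpha-\mu-\nu)+h(\alpha-2\nu).
\end{aligned}$$
Theorem B(2) gives
$$h(\alpha)\,h(\alpha-\lambda-\lambda')\le h(\alpha-\lambda)\,h(\alpha-\lambda')\qquad(\lambda,\lambda'\in\{\mu,\nu\}).$$
Summing these four inequalities gives $C_rC_{r+2}\le C_{r+1}^2$.

By Theorem B(1), $C_r>0$ exactly when $\alpha\in\operatorname{Newt}(M)+r\operatorname{conv}\{\mu,\nu\}$, where $\operatorname{Newt}$ denotes the Newton polytope. This is a convex condition on $r\ge0$, so the slice has no internal zeros. ∎

## 5. Counterexamples: proof of Theorem D

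### Rank five

In the octagon, put $(x_1,\dots,x_5)=(p_{02},p_{03},p_{04},p_{47},p_{57})$. Up to reversing all arrows, the quiver is
$$Q_5:\qquad 1\to2\to3\leftarrow4\to5.$$
The diagonals $16$ and $25$ do not cross. Set
$$u=x_1/x_3,\qquad v=x_1x_2x_4/x_3,\qquad w=x_3x_5.$$
The monomials $u,v,w,x_2$ are multiplicatively independent. Fixing the exponents of $u,v,w$ therefore gives a coordinate slice in direction $x_2$.

The Ptolemy relations give
$$p_{24}=\frac{x_3(1+u)}{x_2},\qquad p_{14}=\frac{1+u+x_2}{ux_2},$$
$$p_{05}=\frac{1+w}{x_4},\qquad p_{46}=\frac{1+x_4}{x_5},\qquad p_{06}=\frac{1+w+x_4}{x_4x_5}.$$
They also give $x_3p_{25}=x_1+p_{05}p_{24}$ and $x_3p_{16}=p_{46}+p_{06}p_{14}$. Hence $p_{25}=U/(x_2x_4)$ and $p_{16}=V/(vw)$, where
$$U=v+(1+u)(1+w),\qquad V=v(1+x_4)+(1+u+x_2)(1+w+x_4).$$
Substituting $x_4=v/(ux_2)$ yields
$$V=x_2^{-1}\Bigl(\frac{v^2}u+\frac vu+v\Bigr)+\Bigl(U+\frac vu\Bigr)+x_2(1+w).\tag{8}$$
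The coefficients of $U^N$ are
$$a_N(h,i,j):=[v^hu^iw^j]\,U^N=\binom Nh\binom{N-h}i\binom{N-h}j.$$

**Failure of log-concavity.** Let $C_s=[v^9u^2w^6x_2^s]\,U^{14}V$. By (8),
$$\begin{aligned}
C_{-1}&=a_{14}(7,3,6)+a_{14}(8,3,6)+a_{14}(8,2,6)=840840+60060+45045=945945,\\
C_0&=a_{15}(9,2,6)+a_{14}(8,3,6)=75075+60060=135135,\\
C_1&=a_{14}(9,2,6)+a_{14}(9,2,5)=0+20020=20020.
\end{aligned}$$
This slice is $5005\cdot(189,27,4)$, and $27^2=729<756=189\cdot4$.

**Failure of unimodality.** For a large integer $R$, put
$$N=6R^3,\qquad h=6R,\qquad i=6R^2,\qquad j=N+2-h,$$
and let $C_s=[v^hu^iw^jx_2^s]\,U^NV^2$.

A monomial $v^pu^qw^rx_2^s$ of $V^2$ contributes its coefficient times $a_N(h-p,i-q,j-r)$. Put $d=p+r-2$. The last binomial coefficient in this term equals $\binom{N-h+p}{d}$, so the term is zero if $d<0$. If $d\ge0$, then as $R\to\infty$,
$$\frac{a_N(h-p,i-q,j-r)}{\binom Nh\binom{N-h}i}\sim\Bigl(\frac hN\Bigr)^p\Bigl(\frac iN\Bigr)^q\frac{N^d}{d!}=\frac{6^d}{d!}\,R^{\,p-q+3r-6}.$$

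Give $v,u,w,x_2$ the weights $1,-1,3,0$. By (8), every term of $V$ has weight at most $3$, and the part of weight $3$ is
$$\frac{v^2}{ux_2}+w+wx_2.$$
Only the square of this part survives in the limit. Therefore
$$\frac{(C_{-2},C_{-1},C_0,C_1,C_2)}{\binom Nh\binom{N-h}i}\longrightarrow(18,\,12,\,13,\,2,\,1).$$
So $p_{16}^2p_{25}^{6R^3}$ has a coordinate slice with a dip for all large $R$. This proves part (1).

### Rank ten

Triangulate the $13$-gon by the ten diagonals with variables
$$\begin{array}{lll}
a_1=p_{0,2},&b_1=p_{2,4},&z_1=p_{0,4},\\
a_2=p_{4,6},&b_2=p_{6,8},&z_2=p_{4,8},\\
a_3'=p_{8,10},&b_3=p_{0,10},&z_3=p_{0,8},\qquad s=p_{0,11}.
\end{array}$$
We use $a_3=s\,a_3'$ in place of $a_3'$. This change only shifts each coordinate slice in direction $s$.

The six diagonals in
$$M=(p_{1,3}\,p_{5,7}\,p_{9,11})^N\;p_{3,5}\,p_{7,9}\,p_{1,11}$$
bound a hexagon, so $M$ is a cluster monomial. Put
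$$L_i=a_i+b_i+z_i,\qquad \rho_i=\frac{z_i+a_i}{b_i},\qquad \tau_i=\frac{z_i+b_i}{a_i}.$$
Formula (1) at the vertices $2,6,10$ shows that $p_{1,3},p_{5,7},p_{9,11}$ are Laurent monomials times $L_1,L_2,L_3$, respectively. At the vertices $4,8,0$ it gives
$$\begin{aligned}
z_1z_2\,p_{3,5}&=\tau_2z_1+\rho_1z_2+z_3,\\
z_2z_3\,p_{7,9}&=z_1+s\tau_3z_2+\rho_2z_3,\\
z_1z_3\,p_{1,11}&=\rho_3z_1+sz_2+s\tau_1z_3.
\end{aligned}$$
Let $K$ be the product of the three right-hand sides, divided by $z_1z_2z_3$. Then $M$ is a Laurent monomial times $(L_1L_2L_3)^NK$. From the latter we extract the coefficient of $\prod_i a_i^0b_i^0z_i^N$, as a polynomial in $s$.

Only the part of $K$ of degree zero in each triple $(a_i,b_i,z_i)$ contributes. Since $\rho_i$ and $\tau_i$ have degree zero, this part is the permanent
$$\operatorname{per}\begin{pmatrix}\tau_2&\rho_1&1\\1&s\tau_3&\rho_2\\ \rho_3&s&s\tau_1\end{pmatrix}
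=\rho_1\rho_2\rho_3+s\Bigl(1+\sum_{i=1}^3\rho_i\tau_i\Bigr)+s^2\tau_1\tau_2\tau_3.$$
In a single triple, $\rho\tau=z^2/(ab)+z/a+z/b+1$. The coefficients of $a^0b^0z^N$ in $L^N$, $L^N\rho$, $L^N\tau$ and $L^N\rho\tau$ are thus $1$, $N$, $N$ and $N^2+N+1$. So $M$ has the coordinate slice
$$(N^3,\ 3N^2+3N+4,\ N^3).$$
For $N=5$ this is $(125,94,125)$, which proves part (2).

### Higher ranks

Suppose a cluster monomial $M$ has a coordinate slice with a dip with respect to $T$. Glue a quadrilateral to the polygon along a side $b$, and triangulate it by either diagonal $e$. This gives a triangulation $T\cup\{b,e\}$ of rank $n+2$. The other diagonal of the quadrilateral has the variable $x_e'=(1+x_b)/x_e$.

Let $\widetilde M$ be the product of the same diagonals as $M$, viewed in the larger polygon. It does not involve $x_e$, and it specializes to $M$ at $x_b=1$. The product $\widetilde M\,(x_e')^{2N}$ is a cluster monomial. For every exponent vector $\alpha$ in the old variables,
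$$\frac{[x^\alpha x_b^Nx_e^{-2N}]\,\widetilde M(x_e')^{2N}}{\binom{2N}N}
=\sum_r\frac{\binom{2N}{N-r}}{\binom{2N}N}\,[x^\alpha x_b^r]\widetilde M\ \longrightarrow\ [x^\alpha]M$$
as $N\to\infty$. A dip consists of two strict inequalities, so it persists for large $N$. Starting from ranks $5$ and $10$, we obtain dips in every odd rank $n\ge5$ and every even rank $n\ge10$.

Finally, suppose $T$ is acyclic and $b$ is a side of an ear. The construction then appends two vertices to one end of the quiver. The two choices of $b$ in that ear and the two choices of $e$ give all four orientations of the two new arrows.

Goodness depends only on the quiver, up to isomorphism and reversal of all arrows. So for odd $n$, an orientation of $A_n$ is not good if its restriction to some set of vertices $\{2i+1,\dots,2i+5\}$ is isomorphic to $Q_5$ or its opposite. This excludes $4$ of the $16$ orientations of each block $\{4i+1,\dots,4i+5\}$. There are $\lfloor(n-1)/4\rfloor$ such blocks, and no two share an arrow. This proves part (3). ∎

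## References

- **[C]** Z. Chen, *Log-concavity and unimodality of cluster monomials of type $A_3$*, arXiv:2601.21496.
- **[CHS]** Z. Chen, G. Huang, Z. Sun, *Log-concavity of cluster algebras of type $A_n$*, arXiv:2408.03792.
- **[CI]** P. Csikvári, A. Imolay, *Covers, orientations and factors*, arXiv:1905.06678.
- **[CS]** Z. Chen, Z. Sun, *Log-concavity and unimodality of cluster monomials in fan coordinates of type $A_n$*, arXiv:2610.09312.
- **[F]** J. Fei, *Combinatorics of $F$-polynomials*, arXiv:1909.10151.
- **[FZ]** S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).
- **[LM]** J. Leake, M. Mohammadi Yekta, *Log-concavity and approximate counting for totally unimodular polytopes*, arXiv:2609.39917.
- **[LP]** F. Li, J. Pan, *Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes*, arXiv:2201.01440.
- **[M]** E. Maló, *Note sur les équations algébriques dont toutes les racines sont réelles*, J. Math. Spéciales (1895).
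- **[MSW]** G. Musiker, R. Schiffler, L. Williams, *Bases for cluster algebras from surfaces*, Compos. Math. 149 (2013).
- **[S]** R. Schiffler, *A cluster expansion formula ($A_n$ case)*, Electron. J. Combin. 15 (2008).
- **[W]** D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).
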